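\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}

\begin{document}

\title[The Minkowski inequality in $\R^4$]{On the Minkowski inequality for closed surfaces in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the total mean curvature of closed surfaces in codimension two. We prove that every closed surface $\Sigma$ immersed in $\R^4$ satisfies $\int_\Sigma|H|\,dA\ge 7|\Sigma|^{1/2}$. The constant previously available, from Brendle's Sobolev inequality, is $2\sqrt\pi=3.54\ldots$. The round sphere gives $4\sqrt\pi=7.08\ldots$, so our constant is within $1.3\%$ of the best possible one. We do not obtain $4\sqrt\pi$ in general, but we do obtain it when the total mean curvature is at most $16$ times the circumradius.
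\end{abstract}
\maketitle

\section{Introduction}

Let $x:\Sigma\to\R^N$ be a smooth immersion of a closed surface with area $|\Sigma|$. Its mean curvature vector is
$$H=-\Delta_\Sigma x,$$
so that $|H|=2$ on the unit sphere. Integration by parts gives, for every choice of origin,
\begin{equation}\label{area}
\int_\Sigma x\cdot H\,dA=2|\Sigma|.
\end{equation}
Minkowski \cite{Min} proved that a convex surface in $\R^3$ satisfies
\begin{equation}\label{mink}
\int_\Sigma|H|\,dA\ge 4\sqrt\pi\,|\Sigma|^{1/2},
\end{equation}
with equality for round spheres.

Much work has gone into removing convexity. Guan and Li \cite{GL} treated star-shaped mean convex surfaces, and Huisken treated outward minimizing ones; see \cite{AFM}. Dalphin, Henrot, Masnou and Takahashi \cite{DHMT} proved \eqref{mink} for spheres of revolution. Recently Topping \cite{Top} and Miura \cite{Miu} bounded the mean width of a closed connected surface in $\R^3$ sharply by its total mean curvature. Li and Li \cite{LL} then proved \eqref{mink} for all closed embedded surfaces in $\R^3$, by analysis on the sphere of normal directions. Independent proofs appear in \cite{P1,P2}.

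It is natural to ask whether \eqref{mink} holds in higher codimension, and this is open already in $\R^4$. Such a surface bounds no domain, so the hulls and outward flows used in $\R^3$ are not available. The inequality of Michael and Simon \cite{MS} gives \eqref{mink} with some positive constant. The best bound in $\R^4$ that we know of comes from Brendle's Sobolev inequality \cite{Bre}, which is sharp for surfaces with boundary. For a closed surface it gives
\begin{equation}\label{brendle}
\int_\Sigma|H|\,dA\ge 2\sqrt\pi\,|\Sigma|^{1/2}.
\end{equation}

Our main result closes most of the gap between \eqref{brendle} and \eqref{mink}.

\begin{theorem}\label{main}
Let $\Sigma$ be a closed surface smoothly immersed in $\R^4$. Then
$$\int_\Sigma|H|\,dA\ge 7\,|\Sigma|^{1/2}.$$
\end{theorem}

The surface may have any topology. It need not be orientable or embedded.

\begin{remark}
Theorem \ref{main} places the optimal constant in $\R^4$ between $7$ and $4\sqrt\pi=7.0898\ldots$. It falls short of showing that the round sphere is the minimizer, and we leave that question open.
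\end{remark}

The sharp constant can be reached under a condition on the size of the surface. Let $\rho$ be the circumradius of $\Sigma$, that is, the radius of the smallest closed ball containing $x(\Sigma)$.

\begin{theorem}\label{sharp}
Let $\Sigma$ be a closed connected surface smoothly immersed in $\R^4$. If $\int_\Sigma|H|\,dA\le16\rho$, then \eqref{mink} holds.
\end{theorem}

\begin{remark}
By \eqref{area}, inequality \eqref{mink} also holds when $\int_\Sigma|H|\,dA\ge8\pi\rho$. A connected counterexample in $\R^4$ would therefore satisfy $16\rho<\int_\Sigma|H|\,dA<8\pi\rho$.
\end{remark}

Both proofs use a function $P$ on $\Sp^3$ which counts the components of the superlevel sets of the height functions. A component function is used in $\R^3$ by Li and Li \cite{LL}, and we borrow their name for it. The function $P$ lies above the support function of $\Sigma$. In Section \ref{sec2} we bound $\Delta P+3P$ from above by the mean curvature, carried to $\Sp^3$ by the Gauss map of the unit normal bundle as in Chern and Lashof \cite{CL}.

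In codimension two, the mean curvature at one point is spread over half a great circle, along which the height of that point varies. We exploit this by testing the differential inequality with a nonlinear function of $P$. The resulting terms are controlled by the eigenvalue $8$ of $\Sp^3$, after a balancing argument of the type used by Hersch \cite{Her}.

\section{On the Laplacian of the component function}\label{sec2}

In this section $\Sigma$ is connected. For $z\in\R^4\setminus\{0\}$, write
$$f_z=z\cdot x,\qquad h(z)=\max_\Sigma f_z .$$
A point $p$ is critical for $f_z$ exactly when $z$ is normal to $\Sigma$ at $p$.

A critical point is a \emph{fold} if the Hessian has rank one and the third derivative along its kernel is not zero. Near a fold of $f_{z_0}$ there are coordinates $(u,v)$, depending smoothly on $z$ near $z_0$, in which
\begin{equation}\label{fold}
f_z=c(z)\pm u^2+v^3-3\sigma(z)v .
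\end{equation}
Here $c$ and $\sigma$ are smooth and $\sigma(z_0)=0$. This is the standard normal form for an unfolding of an $A_2$ singularity; see \cite{AGV}.

\begin{definition}
A vector $z\neq0$ is \emph{admissible} if $f_z$ is a Morse function, or if $f_z$ has exactly one degenerate critical point, this point is a fold, and no other critical point has the same value. We denote by $Z\subset\Sp^3$ the set of unit vectors which are not admissible. The immersion is \emph{generic} if it is real analytic and $\mathcal H^2(Z)=0$.
\end{definition}

By \eqref{fold} and the implicit function theorem, $Z$ is closed. Genericity is preserved by translations and dilations.

\begin{lemma}\label{generic}
Every smooth immersion $\Sigma\to\R^4$ is a $C^2$ limit of generic immersions.
\end{lemma}

\begin{proof}
Realize $\Sigma$ as a real analytic submanifold of a Euclidean space. By polynomial approximation we may assume that $x$ is analytic. Let $\mathcal V$ be the space of restrictions to $\Sigma$ of polynomials of degree at most $7$. The $3$-jets of an element of $\mathcal V$ can be prescribed arbitrarily at two distinct points. Hence, for $e\in\Sp^3$ and $p\ne p'$, the affine map sending $w\in\mathcal V^4$ to the $3$-jets of $e\cdot(x+w)$ at $p$ and $p'$ is onto.

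If $e$ is not admissible for $x+w$, one of the following occurs.
\begin{enumerate}
\item Some degenerate critical point $p$ is not a fold. Such triples $(w,e,p)$ form a finite union of submanifolds of codimension at least $4$.
\item There are a degenerate critical point $p$ and a critical point $p'\ne p$ which is degenerate or has the same value. Such quadruples $(w,e,p,p')$ form a finite union of submanifolds of codimension at least $6$.
\end{enumerate}
The manifolds $\Sp^3\times\Sigma$ and $\Sp^3\times\Sigma\times\Sigma$ have dimensions $5$ and $7$. By Sard's theorem, for almost every $w$ the corresponding slices of these subm-manifolds have dimension at most one. Their projections to $\Sp^3$ are $\mathcal H^2$-null. We take such a $w$ arbitrarily small.
\end{proof}

For the rest of the section the immersion is generic. The number of connected components of the fibers of an analytic map between compact analytic manifolds is uniformly bounded \cite[Theorem 3.14]{BM}. We apply this to the Gauss map $(p,e)\mapsto e$ of the unit normal bundle. It shows that the number of critical points of the Morse functions $f_z$ is bounded independently of $z$.

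\begin{definition}
For admissible $z$, let $\beta_z(t)$ be the number of connected components of $\{f_z>t\}\subset\Sigma$. The \emph{component function} is
$$P(z)=\min_\Sigma f_z+\int_{\min f_z}^{\infty}\beta_z(t)\,dt .$$
\end{definition}

The function $P$ is positively homogeneous of degree one, and $P\ge h$. Replacing $x$ by $\lambda(x-a)$, with $\lambda>0$, replaces $P(z)$ by $\lambda(P(z)-a\cdot z)$.

By Sard's theorem, $f_z$ is a Morse function for almost every $z$. For such $z$ we put
\begin{equation}\label{mu}
\mu(z)=\sum_{p:\,df_z(p)=0}\frac{(z\cdot H(p))_+}{|\det\nabla^2f_z(p)|}.
\end{equation}

\begin{lemma}\label{local}
On the open set of admissible vectors, $P$ is locally Lipschitz, $|\nabla P|$ and $|P(z)|/|z|$ are uniformly bounded, and
$$\Delta_{\R^4}P\le\mu$$
in the sense of distributions.
\end{lemma}

\begin{proof}
Fix an admissible $z_0$. The nondegenerate critical points of $f_{z_0}$ continue to smooth families $p_j(z)$, with critical values $h_j(z)=f_z(p_j(z))$. We have $\nabla h_j=x(p_j)$. Differentiating the equation $df_z(p_j)=0$ gives
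$$dp_j=-(\nabla^2f_z)^{-1}(dz)^\top,$$
where $\top$ denotes the tangential part. For a $2\times2$ matrix, the trace of the inverse is the trace divided by the determinant. Therefore
\begin{equation}\label{branch}
\Delta_{\R^4}h_j=-\operatorname{tr}(\nabla^2f_z)^{-1}
=\frac{z\cdot H(p_j)}{\det\nabla^2f_z(p_j)} .
\end{equation}
Thus $\Delta h_j$ for a local maximum, and $-\Delta h_j$ for a saddle, are at most the corresponding term of \eqref{mu}.

We define a graph $G$, possibly with loops and multiple edges. Its vertices are the local maxima of $f_{z_0}$, and its edges are the nondegenerate saddles. A saddle $p$ has two ascending sectors. Join each of them to a local maximum by a path in $\{f_{z_0}>f_{z_0}(p)\}$, and let these two maxima be the ends of the edge $p$. By the Morse lemma with parameters, such paths with the corresponding endpoints also exist for all $z$ near $z_0$. Let $G_{z,t}$ be the subgraph formed by the vertices and edges with $h_j(z)>t$.

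Suppose first that $f_{z_0}$ is a Morse function. As $t$ decreases, a maximum creates a component of $\{f_z>t\}$. A saddle joins the components that contain the ends of its edge, and a minimum does not change the set of components. Hence the components of $\{f_z>t\}$ correspond to those of $G_{z,t}$. In particular, $G$ is connected.

For any spanning tree $T$ of $G$, the number of components of $G_{z,t}$ is at most the number of its vertices minus the number of edges of $T$ which it contains. Equality holds for all $t$ at once if $T$ is built greedily, in decreasing order of the values $h_j(z)$, as in \cite{Kru}. Since $T$ has one edge fewer than $G$ has vertices, integration in $t$ gives $P=P_0$ near $z_0$, where
$$P_0=\min_T\Big(\sum_{j\text{ a vertex of }G}h_j-\sum_{j\text{ an edge of }T}h_j\Big).$$

Let $\mu_0$ be the part of \eqref{mu} which comes from the families $p_j$. It is continuous. By \eqref{branch}, each function in the minimum has Laplacian at most $\mu_0$. Subtract a local solution of $\Delta w=\mu_0$, and recall that a finite minimum of superharmonic functions is superharmonic. This gives $\Delta P_0\le\mu_0$.

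Suppose next that $f_{z_0}$ has a fold with value $c_0$. Choose $\delta>0$ so that $I=[c_0-\delta,c_0+\delta]$ contains no other critical value. An arbitrarily small smooth perturbation of $f_{z_0}$ has no critical value in $I$. Since $c_0\pm\delta$ are regular values, it follows that the inclusion
$$\{f_z>c_0+\delta\}\subset\{f_z>c_0-\delta\}$$
induces a bijection of components for every $z$ near $z_0$. So the description by $G_{z,t}$ remains valid for $t\notin I$.

When $\sigma(z)>0$, formula \eqref{fold} has two critical points, with values $c\pm2\sigma^{3/2}$. For the sign $-u^2$, they are a maximum and a lower saddle, and they contribute one extra component between their values. For the sign $+u^2$, they are a saddle and a minimum. Neither can create a component, so by the bijection they do not change $\beta_z$. When $\sigma(z)\le0$, the function $\beta_z$ is constant almost everywhere on $I$. Consequently
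$$P=P_0+4\varepsilon\,\sigma_+^{3/2},$$
where $\varepsilon=1$ for the sign $-u^2$ and $\varepsilon=0$ otherwise.

The distributional Laplacian of $\sigma_+^{3/2}$ is the function
$$\Big(\tfrac32\sigma^{1/2}\Delta\sigma+\tfrac34\sigma^{-1/2}|\nabla\sigma|^2\Big)\mathbf 1_{\{\sigma>0\}} .$$
To see this, approximate $t_+^{3/2}$ locally in $C^1$ by convex $C^2$ functions whose second derivatives increase to $\frac34t^{-1/2}\mathbf 1_{\{t>0\}}$, and use monotone convergence. If $\varepsilon=1$, then on $\{\sigma>0\}$ the quantity $4\sigma^{3/2}$ is the value of the new maximum minus the value of the new saddle. By \eqref{branch}, its Laplacian is at most $\mu-\mu_0$. Hence $\Delta P\le\mu$ in this case too.

Finally, at almost every $z$ both $|\nabla P|$ and $|P(z)|/|z|$ are at most $\max_\Sigma|x|$ times the number of critical points of $f_z$. This number is uniformly bounded.
\end{proof}

From now on we regard $P$ as a function on $\Sp^3$. The symbol $\fint$ denotes the average over $\Sp^3$, and gradients are spherical. We set
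\begin{equation}\label{notation}
M=\int_\Sigma|H|\,dA,\qquad m=\frac{M}{3\pi^2},\qquad r=\frac{2|\Sigma|}{M}.
\end{equation}
At a point $p$ with $H(p)\ne0$, put $n=H/|H|$ and let $n'$ be a unit normal orthogonal to $n$. Write
$$e_{p,\theta}=n\cos\theta+n'\sin\theta,\qquad |\theta|\le\frac\pi2 .$$
The choice of sign for $n'$ will not matter.

\begin{lemma}\label{weak}
The function $P$ extends to a Lipschitz function on $\Sp^3$ with $P\ge h$. For every Lipschitz function $\varphi\ge0$ on $\Sp^3$,
\begin{equation}\label{weakform}
\fint\Big(P\varphi-\frac13\nabla P\cdot\nabla\varphi\Big)
\le \frac m{2M}\int_\Sigma|H|\int_{-\pi/2}^{\pi/2}\varphi(e_{p,\theta})\cos\theta\,d\theta\,dA .
\end{equation}
\end{lemma}

\begin{proof}
The set $Z$ is compact and $\mathcal H^2(Z)=0$. It can therefore be covered by finitely many balls for which the sum of the squared radii is arbitrarily small. This gives Lipschitz functions $0\le\eta_k\le1$ which vanish near $Z$ and satisfy
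$$\eta_k\to1\quad\text{almost everywhere},\qquad \int_{\Sp^3}|\nabla\eta_k|\to0 .$$
Both $P$ and $\nabla P$ are bounded off $Z$. Multiplying test functions by $\eta_k$ shows that $P\in W^{1,\infty}(\Sp^3)$. The inequality $P\ge h$ extends by continuity.

By homogeneity, Lemma \ref{local} says that $\Delta_{\Sp^3}P+3P\le\mu$ off $Z$. We test this with $\eta_k\varphi$ and let $k\to\infty$. The Gauss map of the unit normal bundle has Jacobian $|\det\nabla^2f_e(p)|$ at $(p,e)$. Hence the area formula gives
$$\int_{\Sp^3}(3P\varphi-\nabla P\cdot\nabla\varphi)\le\int_{\Sp^3}\varphi\mu
\le\int_\Sigma|H|\int_{-\pi/2}^{\pi/2}\varphi(e_{p,\theta})\cos\theta\,d\theta\,dA .$$
Division by $3|\Sp^3|=6\pi^2$ proves \eqref{weakform}.
\end{proof}

We now truncate $P$. For a given origin, put
\begin{equation}\label{trunc}
b=\max_\Sigma|x|,\qquad Q=\min(P,b),\qquad q=\fint Q .
\end{equation}
Then $Q\ge h$. Since $\fint h>0$, the choice $\varphi=1$ in \eqref{weakform} gives
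\begin{equation}\label{qm}
0<q\le m .
\end{equation}

\begin{proposition}\label{basic}
Let $\psi\in C^1(\R)$ be convex and increasing, and let
$$\Psi(s)=\int_0^{\pi/2}\psi(s\cos\theta)\cos\theta\,d\theta .$$
Then
\begin{equation}\label{basicineq}
m\,\Psi(r)\le\psi(b)(m-q)+\fint\Big(Q\psi(Q)-\frac13\psi'(Q)|\nabla Q|^2\Big).
\end{equation}
\end{proposition}

\begin{proof}
Take $\varphi=\psi(b)-\psi(Q)\ge0$ in \eqref{weakform}. This function vanishes where $P\ge b$, so the left side equals
$$\psi(b)q-\fint\Big(Q\psi(Q)-\frac13\psi'(Q)|\nabla Q|^2\Big).$$
On the right side we use $Q(e)\ge x(p)\cdot e$. Convexity gives
$$\frac{\psi(Q(e_{p,\theta}))+\psi(Q(e_{p,-\theta}))}2\ge\psi\big((x\cdot n)\cos\theta\big).$$
Thus the right side is at most
$$m\,\psi(b)-\frac mM\int_\Sigma\Psi(x\cdot n)\,|H|\,dA .$$
By \eqref{area}, the mean of $x\cdot n$ for the probability measure $|H|\,dA/M$ is $r$. Jensen's inequality for the convex function $\Psi$ finishes the proof.
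\end{proof}

\section{Proof of Theorem \ref{main}}

In the three lemmas of this section, $\Sigma$ is connected and generic. We write $\|\cdot\|$ for the $L^2$ norm of the probability measure on $\Sp^3$. For a function $g$, let $g_\ell$ be its component in the spherical harmonics of degree $\ell$. The corresponding eigenvalue of $-\Delta_{\Sp^3}$ is $\ell(\ell+2)$. Put
\begin{equation}\label{D}
D=\frac13\fint|\nabla Q|^2-\fint(Q-q)^2\ \ge\ \frac53\|Q_2\|^2+4\sum_{\ell\ge3}\|Q_\ell\|^2 .
\end{equation}
Proposition \ref{basic} with $\psi(t)=t$ reads
\begin{equation}\label{linear}
\frac\pi4\,rm\le b(m-q)+q^2-D .
\end{equation}
Our first lemma shows that a distant point of $\Sigma$ makes $D$ large.

\begin{lemma}\label{spike}
Let $e_1,\dots,e_k$ be unit vectors with $be_i\in x(\Sigma)$, and let $\alpha_i\ge0$ satisfy $\sum\alpha_i=1$. Then
$$\frac{4b}{15\pi}-\frac q8\le\frac8{15\pi}\Big|\sum_i\alpha_ie_i\Big|\,\|Q_1\|+\frac{\sqrt D}{10}.$$
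\end{lemma}

\begin{proof}
The function $u=e\cdot e_i$ has density $\frac2\pi\sqrt{1-u^2}$ on $[-1,1]$. Hence
$$\fint u^2=\frac14,\qquad\fint|u|^3=\frac8{15\pi},\qquad\fint u^4=\frac18 .$$
Write $u_+^2=\frac12u^2+\frac12u|u|$. Its mean is $\frac18$, and its component of degree one is $\frac8{15\pi}\cdot2u$, where $\|2u\|=1$. Its component of degree two has norm $\frac18$. The remaining components have total squared norm
$$\frac1{32}-\Big(\frac8{15\pi}\Big)^2<\frac1{400}.$$

Let $g=\sum_i\alpha_i(e\cdot e_i)_+^2$. Since $Q\ge b\,e\cdot e_i$ for every $i$, we have $\fint Qg\ge\frac{4b}{15\pi}$. On the other hand, the triangle inequality, the Cauchy--Schwarz inequality and \eqref{D} give
$$\fint Qg\le\frac q8+\frac8{15\pi}\Big|\sum_i\alpha_ie_i\Big|\,\|Q_1\|
+\Big(\frac35\cdot\frac1{64}+\frac14\cdot\frac1{400}\Big)^{1/2}\sqrt D .$$
The last coefficient equals $\frac1{10}$.
\end{proof}

When $b/q$ is not large we need a nonlinear $\psi$. For $0\le t\le1.1$, define
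\begin{equation}\label{functions}
Y(t)=3t^3+7t-10,\qquad \psi(t)=49t+42t^3+16.2\,t^5 .
\end{equation}
Extend both to $C^1$ functions on $\R$ which are affine on $(-\infty,0]$ and on $[1.1,\infty)$. They are convex and increasing, and
\begin{equation}\label{slopes}
\psi'=(Y')^2,\qquad 7\le Y'\le17.89 .
\end{equation}
For $t\ge1.1$ we have exactly
\begin{equation}\label{tail}
\psi(t)=320.0521\,t-216.165048 .
\end{equation}

\begin{lemma}\label{calculus}
For these functions,
\begin{equation}\label{pointwise}
t\psi(t)-\frac83Y(t)^2\le363.2\,t-256\qquad(t\in\R),
\end{equation}
and
\begin{equation}\label{tangent}
\Psi(s)\ge207.4\,s-141.1\qquad(s\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Let $S(t)$ be the right side of \eqref{pointwise} minus the left side. On $[0,1.1]$, expansion gives
$$S(t)=(t-1)^2\Big(7.8\,t^4+15.6\,t^3+93.4\,t^2+11.2\,t+\frac{32}3\Big)\ge0 .$$
For $t\le0$,
$$S(t)=\frac{245}3t^2-\frac{152}{15}t+\frac{32}3>0 .$$
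The function $S$ is $C^1$, and $S(1.1)$ and $S'(1.1)$ are positive. For $t>1.1$ we have $S''=\frac{10}3(Y')^2>0$. This proves \eqref{pointwise}.

For \eqref{tangent} we use the tangent line $As-B$ of the convex function $\Psi$ at $s=1.2$. Let $\theta_0=\arccos\frac{11}{12}$, so that $1.2\cos\theta\ge1.1$ exactly on $[0,\theta_0]$. The integrals $J_k=\int_{\theta_0}^{\pi/2}\cos^k\theta\,d\theta$ satisfy
$$J_0=\frac\pi2-\theta_0,\qquad kJ_k=(k-1)J_{k-2}-\sin\theta_0\cos^{k-1}\theta_0 .$$
With errors less than $10^{-6}$,
\begin{gather*}
\theta_0=0.411138,\qquad\sin\theta_0=0.399653,\\
J_2=0.396655,\qquad J_4=0.220533,\qquad J_6=0.140666 .
\end{gather*}
On $[0,1.1]$ we have $\psi'=49+126t^2+81t^4$ and $t\psi'-\psi=84t^3+64.8t^5$. Together with \eqref{tail}, this gives
\begin{align*}
A&=320.0521\Big(\frac\pi4-J_2\Big)+49J_2+126(1.2)^2J_4+81(1.2)^4J_6=207.49\ldots,\\
B&=216.165048\sin\theta_0+84(1.2)^3J_4+64.8(1.2)^5J_6=141.08\ldots.
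\end{align*}
Inequality \eqref{tangent} follows.
\end{proof}

\begin{lemma}\label{balance}
After a translation and a dilation of the immersion,
\begin{equation}\label{balanced}
\fint Y(Q)=0,\qquad\fint Y(Q(e))\,e=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of nonzero continuous functions $g$ on $\Sp^3$ with $\fint g\ge0$, with the uniform topology. For $g\in\mathcal C$, the function $\lambda\mapsto\fint Y(\lambda g)$ is convex and equals $-10$ at $\lambda=0$. The tangent lines of $Y$ at $0$ and $1$ give
$$Y(t)\ge7t+9t_+-16,$$
so this function tends to $+\infty$ as $\lambda\to+\infty$. It therefore has a unique positive zero $\lambda(g)$, at which it changes sign. It follows that $\lambda(g)$ is continuous in $g$. The map
$$V:\mathcal C\to\R^4,\qquad V(g)=\fint Y\big(\lambda(g)g(e)\big)\,e,$$
is continuous, and it is unchanged when $g$ is multiplied by a positive constant.

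Let $Q^a$ be the function \eqref{trunc} of the immersion $x-a$. It depends continuously on $a\in\R^4$, and
$$h(e)-a\cdot e\le Q^a(e)\le P(e)-a\cdot e .$$
Hence $Q^a\in\mathcal C$, and $(Q^a(e)+a\cdot e)/|a|\to0$ uniformly as $|a|\to\infty$.

For a unit vector $\omega$, symmetry and the strict monotonicity of $Y$ give $V(-\omega\cdot e)=-c\,\omega$, with $c>0$ independent of $\omega$. By compactness of the set of unit vectors, $V(Q^a)\cdot a<0$ on every sufficiently large sphere. Brouwer's theorem gives an $a$ with $V(Q^a)=0$. The immersion $\lambda(Q^a)(x-a)$ then satisfies \eqref{balanced}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since the square root is subadditive, we may assume that $\Sigma$ is connected. By Lemma \ref{generic} we may assume that it is generic, and by Lemma \ref{balance} that \eqref{balanced} holds. We will prove
\begin{equation}\label{goal}
r\le1.2085\,m .
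\end{equation}
This suffices, because \eqref{notation} then gives
$$\frac{M^2}{|\Sigma|}=\frac{6\pi^2m}r\ge\frac{6\pi^2}{1.2085}>49 .$$

\medskip
\noindent\emph{Case 1: $b\le1.93\,q$.}
By \eqref{balanced}, the function $Y(Q)$ has no components of degree zero or one. Therefore
$$\fint\psi'(Q)|\nabla Q|^2=\fint|\nabla Y(Q)|^2\ge8\fint Y(Q)^2 .$$
Proposition \ref{basic} and Lemma \ref{calculus} give
$$m(207.4\,r-141.1)\le\psi(b)(m-q)+363.2\,q-256 .$$
Put $\kappa=(\psi(b)-363.2)_+$. Since $q\le m$, we obtain
\begin{equation}\label{caseone}
207.4\,rm\le(504.3+\kappa)m-(256+\kappa q)\le\frac{(504.3+\kappa)^2}{4(256+\kappa q)}\,m^2 .
\end{equation}

If $\kappa>0$, then $b>1.1$, and \eqref{tail} gives $\kappa\le617.71\,q-579.36$. In that case $q\ge0.9379+\kappa/618$. So, whether or not $\kappa$ vanishes,
$$\kappa q\ge0.9379\,\kappa+\frac{\kappa^2}{618}.$$
It follows that
$$1002.5\,(256+\kappa q)-(504.3+\kappa)^2\ge2321-68.4\,\kappa+0.62\,\kappa^2 .$$
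The right side is positive, as its discriminant is negative. Now \eqref{caseone} yields
$$r\le\frac{1002.5}{4\cdot207.4}\,m<1.2085\,m .$$

\medskip
\noindent\emph{Case 2: $b>1.93\,q$.}
We first estimate $Q_1$. By \eqref{slopes}, we can write $Y(t)=12.445\,t+W(t)$, where $W$ has Lipschitz constant $5.445$. The component of degree one of $Y(Q)$ vanishes. Hence
$$12.445\,\|Q_1\|=\|W(Q)_1\|\le\|W(Q)-W(q)\|\le5.445\,\|Q-q\| .$$
By \eqref{D}, we have $\|Q-q\|^2\le\|Q_1\|^2+\frac35D$. Therefore
$$\|Q_1\|^2\le\frac{5.445^2}{7\cdot17.89}\cdot\frac35\,D\le(0.377)^2D .$$

Lemma \ref{spike} with $k=1$ now gives
$$\frac{4b}{15\pi}-\frac q8\le\Big(\frac{8\cdot0.377}{15\pi}+\frac1{10}\Big)\sqrt D\le0.16401\sqrt D .$$
Thus $\sqrt D\ge0.5175\,b-0.7622\,q>0$. Squaring, we find
$$D-(0.2635\,b^2-bq+q^2)\ge0.0043\,b^2+0.2111\,bq-0.4191\,q^2 ,$$
and the right side is positive for $b\ge1.93\,q$. We insert this in \eqref{linear} to get
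$$\frac\pi4\,rm\le bm-0.2635\,b^2\le\frac{m^2}{1.054}.$$
Hence $r\le\frac{4}{1.054\pi}\,m<1.2085\,m$.

So \eqref{goal} holds in both cases, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

Here the linear inequality \eqref{linear} is enough. Placing the origin at the center of the circumscribed ball removes the term of degree one from Lemma \ref{spike}.

\begin{lemma}\label{circum}
Let $\Sigma$ be connected and generic, and suppose that $\rho\ge1.85\,m$. Then $r<\frac{3\pi}8\,m$.
\end{lemma}

\begin{proof}
Take the origin at the center of the smallest ball containing $x(\Sigma)$, so that $b=\rho$. The origin lies in the convex hull of the points where $x(\Sigma)$ meets the boundary of this ball. Otherwise a small translation would allow us to shrink the ball. We may therefore apply Lemma \ref{spike} with $\sum\alpha_ie_i=0$. It gives
$$\sqrt D\ge\frac{8\rho}{3\pi}-\frac54q\ge0.8488\,\rho-1.25\,q .$$

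Rescale so that $m=1$. Then $\rho\ge1.85$ and $0<q\le1$, so the last expression is positive. By \eqref{linear},
$$\frac\pi4\,r\le\rho(1-q)+q^2-(0.8488\,\rho-1.25\,q)^2 .$$
The derivative of the right side with respect to $q$ is $1.122\,\rho-1.125\,q$, which is positive for $q\le1$. Hence
$$\frac\pi4\,r\le1-(0.8488\,\rho-1.25)^2<1-(0.32)^2<0.9<\frac{3\pi^2}{32}.$$
This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The hypothesis $M\le16\rho$ gives
$$\rho\ge\frac{3\pi^2}{16}\,m>1.85\,m .$$
The strict inequality persists under small $C^2$ perturbations of the immersion. Lemmas \ref{generic} and \ref{circum} therefore give $r\le\frac{3\pi}8\,m$. By \eqref{notation},
$$\frac{M^2}{|\Sigma|}=\frac{6\pi^2m}r\ge16\pi ,$$
which is \eqref{mink}.
\end{proof}

\end{document}
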